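\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\DD}{\Delta K}
\newcommand{\Tr}{\mathcal T}
\newcommand{\yr}{y_{\mathrm{rough}}}
\newcommand{\gr}{\gamma_{\mathrm{rough}}}
\newcommand{\Dr}{\Delta K_{\mathrm{rough}}}
\newcommand{\Bi}{B_{\mathrm{ideal}}}
\newcommand{\Real}{\operatorname{Re}}
\title{General ultraviolet filters and sharp recovery limits for singular switching optima in an Ising--Kuramoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the dynamic Ising--Kuramoto model with rough phase noise of exponent $\eps$, the switching rate $\gr$ that minimizes the mean-field instability threshold diverges as $\eps\downarrow0$. Hayashi determined, along a restricted class of paths, when a Lorentzian cutoff of frequency $\Lambda$ preserves this rate and its threshold gain. We treat general spectral filters and all paths with $\eps\to0$, $\Lambda\to\infty$. For every monotone filter, one scalar equation gives the unique full-susceptibility optimizer and its gain with uniformly vanishing relative error, and yields necessary and sufficient recovery conditions. With $\yr=\gr/\Lambda$, the Lorentzian rate condition $\yr\ll\eps^{1/2}$ relaxes to $\yr\ll\eps^{1/3}$ for sharp and Butterworth cutoffs. This is optimal among attenuating filters, while a filter that amplifies part of the band reaches $\yr\sim1/\log(1/\eps)$. For resonant filters the crossover is discontinuous: the optimizer jumps by a factor of order $1/\eps$ at an explicit bandwidth. Finally, every stationary Gaussian forcing that reproduces the ideal gain has variance at least $(1/4-o(1))\,s\gr/\eps$, where $s$ is the ratio of phase mobility to spin sensitivity. The constant $1/4$ is sharp, whereas the Lorentzian cutoff requires a variance larger by an unbounded factor.
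\end{abstract}

\section{Introduction}
The onset of synchronization among noisy phase oscillators depends on the temporal correlations of the noise as well as on its strength \cite{acebron,tonjes}. If each oscillator also carries a switching spin, the switching rate decides which part of the noise spectrum matters. An optimal rate can then lie so far in the ultraviolet that it depends on how the spectrum is cut off.

For the dynamic Ising--Kuramoto model, Hayashi \cite{hayashi1} derived the mean-field threshold
\begin{equation}\label{threshold}
K_c(\gamma)=\frac{2}{(\mu+\beta_s\gamma)\int_0^\infty e^{-\gamma t}G(t)\,dt}
\end{equation}
in terms of the free-phase correlation $G$, and gave sufficient conditions for a minimum at a finite switching rate $\gamma$. In Ref.~\cite{hayashi2} he considered the tempered power-law noise of Ref.~\cite{molina}, whose optimal rate $\gr$ grows exponentially in $1/\eps$. For a Lorentzian cutoff he obtained three separate asymptotic regimes. On paths where $\yr=\gr/\Lambda$ stays between two fixed powers of $\eps$, he proved that the ideal rate is recovered exactly when $\yr/\sqrt\eps\to0$, and the ideal gain exactly when $\yr/\eps\to0$.

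That is the closest earlier result, and it concerns a single filter. Its proof uses a closed formula for the Lorentzian covariance transform, and its uniqueness argument uses positivity of the covariance. Positivity is not available for sharp, Butterworth or resonant filters. A Gaussian filter is discussed in Ref.~\cite{hayashi2} only at $\eps=0$, where it changes numerical coefficients. Whether the exponents $1/2$ and $1$ belong to the model or to the filter is left undecided.

In other settings a regulator can be chosen so that its leading effect cancels, as in Symanzik improvement \cite{symanzik} and the enhanced regulators of Padilla and Smith \cite{padilla}. Positivity, on the other hand, imposes bandwidth limits on linear response functions \cite{bernland}. Both ideas are relevant here, since a noise spectrum can be shaped but must stay nonnegative. There is also a global constraint: a filter that is harmless near $\gr$ may create a deeper threshold minimum elsewhere.

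We therefore ask which filters preserve the ideal optimum at a given bandwidth, and how little bandwidth any filter can use.

We prove four results. First, for a class containing all monotone filters, a single crossover law holds uniformly along all paths. Second, this law gives necessary and sufficient recovery conditions, and neither Lorentzian exponent is universal. Third, resonant filters replace the crossover by a jump, whose position and gain we determine. Fourth, we obtain sharp limits on rate recovery and a sharp lower bound on the noise variance needed for gain recovery. The variance bound involves no bandwidth convention.

All results are analytic statements about the linear threshold \eqref{threshold}. We make no claim about the ordered phase or finite systems, and we report no numerical computations.

\section{Model and setup}
The model of Refs.~\cite{hayashi1,hayashi2} has $N$ phases $\theta_j$ and spins $\sigma_j=\pm1$, coupled through $Z_m=N^{-1}\sum_j\sigma_je^{i\theta_j}$. In the sector of interest,
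\begin{equation}
\dot\theta_j=\mu K\sigma_j\operatorname{Im}(Z_me^{-i\theta_j})+\eta_j,\qquad
w_j=\frac\gamma2\Bigl[1-\sigma_j\tanh\bigl(\beta_sK\Real(Z_me^{-i\theta_j})\bigr)\Bigr],
\end{equation}
where $w_j$ is the flip rate. The $\eta_j$ are independent centered stationary Gaussian forcings with covariance $C$ and spectrum $S(\omega)=\int_{\mathbb R}C(t)e^{-i\omega t}dt$. Put $s=\mu/\beta_s$. Then $G=e^{-Q}$ and $K_c=2/(\beta_sH)$, where
\begin{equation}\label{H}
Q(t)=\frac1\pi\int_0^\infty\frac{1-\cos\omega t}{\omega^2}S(\omega)\,d\omega,\qquad
H(\gamma)=(\gamma+s)\int_0^\infty e^{-\gamma t-Q(t)}dt .
\end{equation}
Since $G>0$, the first marginal mode is stationary \cite{hayashi1}, so \eqref{threshold} also applies when $C$ oscillates.

A \emph{filter} is a bounded measurable function $W\ge0$ on $(0,\infty)$ with $W(0+)=1$ and $W(\infty)=0$. We call it \emph{attenuating} if $W\le1$. The regularized spectrum is
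\begin{equation}
S(\omega)=S_\eps(\omega)\,W(|\omega|/\Lambda),\qquad
S_\eps(\omega)=2D\Real(1+i\omega\tau)^{-\eps}.
\end{equation}
The Lorentzian case is $W(u)=(1+u^2)^{-1}$. We fix $W,D,\tau,s,\beta_s$ with $r=D/s>1$ and use the notation of Ref.~\cite{hayashi2}:
\begin{equation}
\begin{gathered}
L=\Lambda\tau,\qquad y=\gamma/\Lambda,\qquad z=\eps\log L-\log r,\\
\gr=\frac{[(1+\eps)r]^{1/\eps}}\tau,\qquad
\yr=\frac\gr\Lambda,\qquad
\Dr=\frac{2s\eps}{\beta_s(1+\eps)\gr}.
\end{gathered}
\end{equation}
A \emph{path} is any sequence with $\eps\downarrow0$ and $L\to\infty$. We write $\gamma_*=\Lambda y_*$ for any global maximizer of $H$ on $[0,\infty)$, and $\DD=2/\beta_s-\inf K_c$ for the gain. The rate is \emph{recovered} if $\gamma_*/\gr\to1$, and the gain is recovered if $\DD/\Dr\to1$.

The filter enters through its Poisson transform and four functions derived from it:
\begin{equation}\label{b}
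\begin{gathered}
b(y)=\frac2\pi\int_0^\infty\frac{y\,W(u)}{y^2+u^2}\,du,\qquad \Tr=b-yb',\\
\Psi=1-b,\qquad \Phi=1-\Tr,\qquad f=\Psi/y .
\end{gathered}
\end{equation}
They satisfy $\Phi'=yb''$ and $f'=-\Phi/y^2$. Let $m=\sup f$, which is positive because $b(\infty)=0$, and let $c=f(0+)$ when this limit exists. We call $W$
\begin{itemize}
\item \emph{convex} if $b''>0$ on $(0,\infty)$;
\item \emph{regular} if $b''>0$ near $0$ and $f$ does not attain its supremum on $(0,\infty)$;
\item \emph{resonant} if $c$ is finite and $m>c$.
\end{itemize}
Every nonincreasing filter is convex, and every convex filter is regular. A filter rational in $u^2$ is regular or resonant, unless $f$ has an interior global maximum exactly equal to $c$. Step~1 of the Appendix verifies these facts.

\section{Results}
\subsection{One crossover law for all paths}
Let $\lambda$ be the smallest positive root of
\begin{equation}\label{law}
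\Tr(\lambda)=(\lambda/\yr)^{\eps}.
\end{equation}
For a convex filter, Theorem~\ref{main} shows that along every path the optimizer is eventually unique and
\begin{equation}\label{lawresult}
\gamma_*\sim\Lambda\lambda,\qquad
\DD\sim\frac{2s}{\beta_s(1+\eps)\Lambda}
\left[\frac\eps\lambda+\frac{|b'(\lambda)|}{\Tr(\lambda)}\right].
\end{equation}
The same holds for a regular filter when $\liminf z\ge0$.

For the Lorentzian, $b=(1+y)^{-1}$ and $\Tr=(1+2y)/(1+y)^2$. Equation~\eqref{law} then contains the three regimes of Ref.~\cite{hayashi2}. It also covers the gaps between them and the ends $z\to-\log r$ and $z\to\infty$. The relative errors are $O(\eps+L^{-1})$ for the rate and $O(\eps\log(1/\eps)+L^{-1})$ for the gain. (Proposition~A.2 of Ref.~\cite{hayashi2} gives a more accurate Lorentzian approximant, through an $\eps$-dependent transform specific to that filter.)

\subsection{Recovery scales of a general filter}
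For a regular filter, neither quantity is recovered unless $\yr\to0$. When $\yr\to0$, Corollary~\ref{recovery} gives
\begin{equation}\label{iff}
\begin{aligned}
\gamma_*/\gr\to1&\iff \Phi(\theta\yr)=o(\eps)\ \text{ for every }\theta\in(0,1),\\
\DD/\Dr\to1&\iff\Psi(\yr)=o(\eps).
\end{aligned}
\end{equation}
For an attenuating filter the first condition is simply $\Phi(\yr)=o(\eps)$.

Table~\ref{tab} evaluates these criteria. Its last row uses the convex rational filters
\begin{equation}\label{Wn}
W_n(u)=1-\frac1{n-1}\sum_{j=1}^{n-1}\Real\Bigl(\frac{iu}{1+iu}\Bigr)^{j},\qquad n\ge2,
\end{equation}
of which $W_2$ is the Lorentzian. The separation between rate and gain found in Ref.~\cite{hayashi2} thus depends on the filter. It is absent for a stretched exponential, only logarithmic for an exponential, and wider for a sharp cutoff.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
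\begin{tabular}{llcc}
\hline
filter & $W(u)$ & rate scale & gain scale\\
\hline
stretched exponential & $e^{-u^\alpha}$, $0<\alpha<1$ & $\eps^{1/\alpha}$ & $\eps^{1/\alpha}$\\
exponential & $e^{-u}$ & $\eps$ & $\eps/\log(1/\eps)$\\
Lorentzian & $(1+u^2)^{-1}$ & $\eps^{1/2}$ & $\eps$\\
Gaussian & $e^{-u^2}$ & $\eps^{1/2}$ & $\eps$\\
Butterworth & $(1+u^{2n})^{-1}$, $n\ge2$ & $\eps^{1/3}$ & $\eps$\\
sharp & $\mathbf 1_{\{u\le1\}}$ & $\eps^{1/3}$ & $\eps$\\
family \eqref{Wn} & $W_n(u)$ & $\eps^{1/n}$ & $\eps$\\
\hline
\end{tabular}
\caption{Along any path, a quantity is recovered if and only if $\yr$ divided by the listed scale tends to zero.}
\label{tab}
\end{table}

\subsection{Resonant filters and a jump of the optimizer}
Suppose that $c$ is finite and $\yr/\eps\to X\in[0,\infty)$. Theorem~\ref{jump} gives
\begin{equation}\label{maxlaw}
\DD/\Dr\to\max\{1+cX,\ mX\}.
\end{equation}
The first entry belongs to the ideal branch $\gamma\sim\gr$ and the second to a branch with $\gamma\asymp\Lambda$. For a resonant filter they cross at $X_c=1/(m-c)$. The rate is recovered for $X<X_c$, while $\gamma_*/\gr\asymp1/\eps$ for $X>X_c$. For each small $\eps$, there is a bandwidth near the crossing at which two such global optimizers coexist.

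The damped-oscillator filter, which generates harmonic noise \cite{harmonic}, shows both kinds of behavior:
\begin{equation}\label{osc}
W(u)=\frac1{(1-u^2)^2+4\zeta^2u^2},\qquad
f(y)=\frac{c+y}{1+2\zeta y+y^2},\qquad c=2\zeta-\frac1{2\zeta}.
\end{equation}
It is monotone for $\zeta\ge1/\sqrt2$, with rate scale $\eps^{1/2}$ above this value and $\eps^{1/3}$ at it. For $0<\zeta<1/\sqrt2$ it is resonant. The maximum of $f$ then lies at $y=\zeta^{-1}-2\zeta$, and
\begin{equation}
m=\frac{\zeta}{2(1-\zeta^2)},\qquad X_c=\frac{2\zeta(1-\zeta^2)}{(1-2\zeta^2)^2}.
\end{equation}
At $\zeta=1/2$ we have $c=0$, so both rate and gain are recovered for every $X<3$. The Lorentzian overshoots the ideal gain by the factor $1+X$ on the same paths. For $\zeta<1/2$ and $X=1/m$, the gain is recovered although $\gamma_*/\gr\to\infty$. Gain recovery therefore does not imply rate recovery in general.

\subsection{Sharp limits on recovery}
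Theorem~\ref{limits} bounds what filter design can achieve. For an attenuating filter, rate recovery requires $\yr=o(\eps^{1/3})$, so the sharp and Butterworth cutoffs are optimal in this class. For a regular filter it requires $\yr=O(1/\log(1/\eps))$. This order is attained by the convex filter
\begin{equation}
W_\infty(u)=1-u\sin(1/u),
\end{equation}
which recovers the rate exactly when $\limsup\yr\log(1/\eps)\le1$.

The gain obeys a stronger restriction. For any stationary Gaussian forcing, with arbitrary dependence of the spectrum on $\eps$,
\begin{equation}\label{barrier}
\DD/\Dr\to1\quad\Longrightarrow\quad
\liminf\frac{\eps\,C(0)}{s\,\gr}\ge\frac14 .
\end{equation}
Rational filters that recover both rate and gain come arbitrarily close to $1/4$. For the Lorentzian, $C(0)=D\Lambda(1+L)^{-\eps}$ \cite{hayashi2}, and the ratio in \eqref{barrier} is asymptotic to $(\eps/\yr)^{1-\eps}$. It diverges whenever that filter recovers the gain.

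\section{Discussion}
The exponents in Table~\ref{tab} come from two kernels. The displacement of the optimizer is an average of $1-W$ against a kernel with tail $u^{-4}$, and the change in the gain is an average against a kernel with tail $u^{-2}$. If $W\le1$, the removed spectral weight cannot cancel. It contributes at least $y^3$ to $\Phi$ and at least $y$ to $\Psi$, however flat the passband is. The Lorentzian exponent $1/2$ reflects only the quadratic behavior of that filter at zero frequency.

Amplification permits cancellation. For example, $c=\frac2\pi\int_0^\infty(1-W)u^{-2}du$ whenever the integral converges absolutely, and setting $c=0$ is the analogue of regulator improvement \cite{symanzik,padilla}. This removes the leading error on the ideal branch. It cannot remove the competing branch, because any noise of finite variance yields a gain of order at least $1/C(0)$ at rates of order $C(0)$. Recovery of the gain therefore stops at $\yr\asymp\eps$.

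There is also a geometric description. In the limit, the optimizer is the point where a line through $(0,e^z)$ supports the graph of $b$ from below. For convex $b$ this point moves continuously with $z$. For a resonant filter the convex envelope of $b$ begins with a straight segment, and the optimizer jumps across it.

Two exceptional cases are not fully classified: filters for which $b''$ has no fixed sign near zero, and filters for which $f$ has an interior global maximum equal to $c$. We have no general necessary and sufficient rate criterion for them, although \eqref{maxlaw} still holds when $c$ is finite and \eqref{barrier} always holds. The limit $r\downarrow1$ is also outside our analysis.

\section{Conclusion}
For every convex filter, the full-susceptibility optimum follows the law \eqref{law} along all paths. The Lorentzian regimes and recovery conditions of Ref.~\cite{hayashi2} are special cases of this law and of the criteria \eqref{iff}. Other filters give other exponents, and resonant filters give a discontinuous optimizer.

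The two quantities respond differently to filter design. Among regular filters, the bandwidth needed to recover the rate can be reduced to a logarithmic multiple of $\gr$, and no further. Recovering the gain always costs a noise variance of at least $(1/4-o(1))s\gr/\eps$, and this bound is sharp.

\appendix
\section{General filters: statements and proofs}
Throughout, $\eps\le1/2$ is small and $L$ is large. Implied constants depend on $W,D,\tau,s,\beta_s$ but not on $\eps$, $L$ or $\gamma$. Put $V=1-W$ and
\[
k_0(u)=\frac2{\pi(1+u^2)},\qquad k_1(u)=\frac4{\pi(1+u^2)^2},\qquad
k_2(u)=\frac{4(1-3u^2)}{\pi(1+u^2)^3}.
\]
Differentiating \eqref{b} shows that $\int_0^\infty k_j(u)W(yu)\,du$ equals $b$, $\Tr$, $y^2b''$ for $j=0,1,2$. The kernels have integrals $1,1,0$, and $|k_2|\le3k_1\le6k_0$. In particular $b$ and $\Tr$ are positive, tend to $1$ at zero, and tend to $0$ at infinity. With $\ell(u)=(1+|\log u|)(1+u^{-1/2})$, define
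\begin{equation}
v_j(y)=\int_0^\infty k_j(u)\ell(u)\sup_{0<w\le yu}|V(w)|\,du,\qquad j=0,1 .
\end{equation}
These functions are bounded and nondecreasing, and $v_j(0+)=0$ by dominated convergence. Finally, let
\begin{equation}
\begin{gathered}
B(\gamma)=\gamma^2\int_0^\infty e^{-\gamma t}Q(t)\,dt,\qquad \Bi(\gamma)=D(1+\gamma\tau)^{-\eps},\\
P(y)=(\yr/y)^\eps=(1+\eps)r(\gamma\tau)^{-\eps}=(1+\eps)e^{-z}y^{-\eps},\qquad
F_z(y)=\frac{1-e^{-z}b(y)}y .
\end{gathered}
\end{equation}

\begin{lemma}[Factorization]\label{factor}
For every filter and every $\gamma>0$, with $\nu=\gamma\tau/(1+\gamma\tau)$,
\begin{align*}
B/\Bi&=b(y)+O(\eps v_0(y)),\\
(B-\gamma B')/\Bi&=\Tr(y)+\eps\nu+O(\eps v_1(y)),\\
\gamma^2B''/\Bi&=y^2b''(y)+\eps(1+\eps)\nu^2+O(\eps v_1(y)).
\end{align*}
\end{lemma}

\begin{proposition}[Full susceptibility]\label{transfer}
Let $W$ be any filter.
\begin{enumerate}
\item For $\gamma\tau\ge1$, with $E_j=\eps^2+\eps v_j(y)+(\gamma\tau)^{-1}$,
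\begin{align}
\gamma(H-1)/s&=1-\frac{P\,b}{1+\eps}+O(E_0),\label{e0}\\
\gamma^2H'/s&=P\,\Tr-1+O(E_1),\label{e1}\\
-\gamma(\gamma^2H')'/s&=\frac{P}{1+\eps}(\eps+y^2b'')+O(E_1).\label{e2}
\end{align}
\item There are constants $y_1,Y>0$ such that $H$ attains its maximum and every maximizer lies in $(\gamma_1,Y\Lambda]$, where $\gamma_1=\min\{y_1\Lambda,\tau^{-1}r^{1/(2\eps)}\}$. Moreover $\Lambda^{-1}\lesssim H(\gamma_*)-1\le s/\gamma_*$. For $\gamma\ge\gamma_1/e$,
\begin{equation}\label{eta}
E_j\lesssim\eta_j(y):=\eps^2+\eps v_j(y)+L^{-1}\mathbf 1_{\{y\ge y_1/e\}} .
\end{equation}
\item If $y_*\to0$ along a path, then $P(y_*)\to1$ and $\liminf z\ge0$. If $y_*\to y_\infty>0$, then $z$ converges to some $z_0\le0$, the point $y_\infty$ maximizes $F_{z_0}$, and $\Lambda[H(\gamma_*)-1]/s\to F_{z_0}(y_\infty)$.
\end{enumerate}
\end{proposition}

\begin{theorem}[Crossover law]\label{main}
Let $\lambda$ be the smallest positive root of \eqref{law}.
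\begin{enumerate}
\item If $W$ is convex, then along every path the global maximizer is eventually unique and \eqref{lawresult} holds. The relative errors are $O(\delta_1)$ for the rate and $O(\delta_0)$ for the gain, where $\delta_0,\delta_1\to0$ are defined in \eqref{delta}. For the Lorentzian, $\delta_1\lesssim\eps+L^{-1}$ and $\delta_0\lesssim\eps\log(1/\eps)+L^{-1}$.
\item If $W$ is regular, the same conclusions hold along every path with $\liminf z\ge0$, and $\lambda\to0$. If also $\Phi(y)\sim Ay^p$ at zero with $A,p>0$, then
\begin{equation}\label{lambert}
\lambda^p\sim\frac\eps{pA}\,\mathcal W_0\!\left(\frac{pA\,\yr^p}\eps\right),
\end{equation}
where $\mathcal W_0$ is the principal Lambert function.
\item For any filter, if $z\to z_0<0$, then every limit point of $y_*$ maximizes $F_{z_0}$ on $(0,\infty)$, and $\Lambda\DD\to(2s/\beta_s)\max F_{z_0}$.
\end{enumerate}
\end{theorem}

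\begin{corollary}[Recovery criteria]\label{recovery}
Let $W$ be regular. Recovery of either quantity forces $\yr\to0$, and \eqref{iff} holds along every path with $\yr\to0$. If $W\le1$, the rate condition is equivalent to $\Phi(\yr)=o(\eps)$. If in addition $V(u)\asymp u^\alpha$ at zero with $\alpha>0$, then
\begin{equation}\label{powers}
\Phi\asymp y^{\min(\alpha,3)},\qquad \Psi\asymp y^{\min(\alpha,1)},
\end{equation}
except for an extra factor $\log(1/y)$ in $\Phi$ when $\alpha=3$ and in $\Psi$ when $\alpha=1$.
\end{corollary}

\begin{theorem}[Competing branches]\label{jump}
Let $W$ be a filter with $c$ finite, and let $\yr/\eps\to X\in[0,\infty)$. Then \eqref{maxlaw} holds. If $1+cX>mX$, then $\gamma_*/\gr\to1$. If $1+cX<mX$, every limit point of $y_*$ maximizes $f$ on $(0,\infty)$.

If $W$ is resonant, then for every small $\eps$ there is a bandwidth with $\yr/\eps=X_c+o(1)$ at which $H$ has two global maximizers, one asymptotic to $\gr$ and one of order $\gr/\eps$.
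\end{theorem}

\begin{theorem}[Sharp limits]\label{limits}
\leavevmode
\begin{enumerate}
\item The implication \eqref{barrier} holds for every family of stationary Gaussian forcings. For each $\delta>0$ there are a rational filter and a path that recover both rate and gain and satisfy $\lim\eps C(0)/(s\gr)<1/4+\delta$.
\item If $W\le1$, rate recovery implies $\yr=o(\eps^{1/3})$.
\item If $W$ is regular, rate recovery implies $\yr=O(1/\log(1/\eps))$. For $W_\infty$, rate recovery is equivalent to $\limsup\yr\log(1/\eps)\le1$.
\end{enumerate}
\end{theorem}

\paragraph{1. Filter classes and factorization.}
We often use the Poisson formula in the following form. If $\tilde b$ is bounded and holomorphic for $\Real y>0$, real on the real axis, and has boundary values with $\Real\tilde b(iu)=W(|u|)$, then $b=\tilde b$.

A nonincreasing filter is, almost everywhere, a mixture of the indicators $\mathbf 1_{\{u<w\}}$ over $w>0$. Each has transform $(2/\pi)\arctan(w/y)$, whose second derivative in $y$ is positive, so the filter is convex. For a convex filter, $\Phi(y)=\int_0^ywb''(w)\,dw>0$. Thus $f$ is strictly decreasing and the filter is regular.

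If $W$ is rational in $u^2$, partial fractions show that $b$ is rational and analytic at zero. Hence $c$ is finite and $b''$ has one sign near zero. If that sign is negative, $f$ initially increases and $W$ is resonant. If it is positive, $W$ is regular, resonant, or in the tied case.

For a regular filter, $f$ decreases near zero, tends to zero at infinity, and does not attain its positive supremum. Therefore $-b'(0+)=f(0+)=m\in(0,\infty]$, and $b'<0$ near zero. For a convex filter, $b'<0$ everywhere because $b(\infty)=0$.

We now prove Lemma~\ref{factor}. Taking the Laplace transform of $Q$ in \eqref{H} gives $B=\pi^{-1}\int_0^\infty\gamma S(\omega)(\gamma^2+\omega^2)^{-1}d\omega$. The quantities $B$, $B-\gamma B'$ and $\gamma^2B''$ are therefore
\begin{equation}\label{three}
\frac12\int_0^\infty k_j(u)S_\eps(\gamma u)W(yu)\,du,\qquad j=0,1,2.
\end{equation}
With $W$ replaced by $1$, the Poisson formula evaluates them as $\Bi$, $(1+\eps\nu)\Bi$ and $\eps(1+\eps)\nu^2\Bi$. Next,
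\[
\frac{S_\eps(\gamma u)}{2\Bi(\gamma)}=\rho^{-\eps}\cos(\eps\arctan\gamma\tau u),\qquad
\rho=\frac{|1+i\gamma\tau u|}{1+\gamma\tau}.
\]
Since $\min(1,u)/\sqrt2\le\rho\le\max(1,u)$, this ratio is $1+O(\eps\ell(u))$ uniformly in $\gamma$ and $u$. Write $W=1-V$ in \eqref{three} and use this estimate only in the term containing $V$. The integrals $\int k_j(u)V(yu)\,du$ are $1-b$, $1-\Tr$ and $-y^2b''$, and the lemma follows. Applying the estimate only to $V$ is what makes the errors $o(\eps)$ as $y\to0$.

\paragraph{2. Passage to the full susceptibility.}
The expansion of $e^{-Q}$ below follows Ref.~\cite{hayashi2}, but it needs no sign condition on $C$. From $0\le S\le2D\|W\|_\infty$ we get $0\le Q(t)\le D\|W\|_\infty t$. Also $0\le e^{-Q}-1+Q\le Q^2/2$, so the Laplace transform $R$ of this remainder satisfies $|R^{(j)}|\lesssim\gamma^{-3-j}$ for $j\le2$. By \eqref{three}, $|B^{(j)}|\lesssim\gamma^{-j}$. Hence, for $\gamma\tau\ge1$,
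\[
H=1+\frac{s-B}\gamma+\mathcal E,\qquad
\mathcal E=-\frac{sB}{\gamma^2}+(\gamma+s)R,\qquad |\mathcal E^{(j)}|\lesssim\gamma^{-2-j}.
\]
Up to $O(\gamma^{-1})$, the quantities $\gamma(H-1)$, $\gamma^2H'$ and $-\gamma(\gamma^2H')'$ thus equal $s-B$, $B-\gamma B'-s$ and $\gamma^2B''$. In this range $P\le(1+\eps)r$, and both $\nu-1$ and $\Bi/s-P/(1+\eps)$ are $O(1/\gamma\tau)$. Furthermore $\Tr+\eps=(1+\eps)\Tr+\eps\Phi$ with $|\Phi|\le v_1$. Lemma~\ref{factor} now gives \eqref{e0}--\eqref{e2}.

To exclude slow rates, choose $y_1$ with $b\ge r^{-1/4}$ on $(0,y_1]$. For $\gamma\le\gamma_1$ we have $P/(1+\eps)\ge r^{1/2}$, so \eqref{e0} gives
\[
\gamma(H-1)/s\le1-r^{1/4}+O\bigl(\eps+(\gamma\tau)^{-1}\bigr).
\]
This is negative on $[\gamma_0,\gamma_1]$ for a large constant $\gamma_0$. For $\gamma\le\gamma_0$, write
\[
Q(t)=\frac t\pi\int_0^\infty\frac{1-\cos w}{w^2}S(w/t)\,dw .
\]
Along any path, $S$ is uniformly bounded and tends to $2D$ uniformly on bounded sets of positive frequencies. Thus $Q(t)\to Dt$. Restricting the integral to $w\le1$ shows that $Q(t)\gtrsim t$ for $t\ge\tau$. By dominated convergence, $H\to(\gamma+s)/(\gamma+D)<1$ uniformly on $[0,\gamma_0]$. So $H<1$ on $[0,\gamma_1]$.

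Choose a constant $y'$ with $rb(y')\le1/2$. Then \eqref{e0} gives $H(\Lambda y')-1\gtrsim\Lambda^{-1}$. Since $H(\infty)=1$, the maximum is attained, and only above $\gamma_1$. The bound $H\le1+s/\gamma$ follows from $Q\ge0$. At a maximizer, \eqref{e1} gives $P\Tr=1+o(1)$. As $P$ is bounded and $\Tr(\infty)=0$, we obtain $y_*\le Y$.

If $\gamma\ge\gamma_1/e$ and $y<y_1/e$, then $\gamma\tau\ge r^{1/(2\eps)}/e\ge\eps^{-2}$. If $y\ge y_1/e$, then $\gamma\tau\gtrsim L$. This proves \eqref{eta}.

If $y_*\to0$, then $\Tr(y_*)\to1$ and so $P(y_*)\to1$. Since $P(y_*)\ge e^{-z}$, we get $\liminf z\ge0$. If $y_*\to y_\infty>0$, then $z\to z_0=\log\Tr(y_\infty)$. By \eqref{e0}, whenever $z\to z_0$,
\begin{equation}\label{profile}
\Lambda[H(\Lambda y)-1]/s\to F_{z_0}(y)\quad\text{locally uniformly on }(0,\infty).
\end{equation}
Hence $y_\infty$ maximizes $F_{z_0}$. This forces $z_0\le0$, because otherwise $F_{z_0}(0+)=\infty$. Proposition~\ref{transfer} is proved. Its second part also gives
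\begin{equation}\label{gainH}
\DD=\frac2{\beta_s}[H(\gamma_*)-1]\,[1+O(1/\gamma_*)],\qquad \DD/\Dr\gtrsim\yr/\eps .
\end{equation}

\paragraph{3. The crossover law.}
Part~3 of Theorem~\ref{main} follows from Proposition~\ref{transfer}(3) by passing to subsequences. In part~2, a positive limit point of $y_*$ would force $z_0=0$ and would maximize $F_0=f$. Regularity excludes this, so $y_*\to0$.

In parts~1 and~2 we can therefore fix $Y_0$ such that eventually $y_*\le Y_0$, and such that $b''>0$, $b'<0$ and $\Tr\le1$ on $I=(0,eY_0]$. Define
\begin{equation}\label{delta}
\delta_1=\sup_{y\in I}\frac{\eta_1(ey)}{\eps+y^2b''(y)},\qquad
\delta_0=\sup_{y\in I}\frac{\eta_0(ey)}{\eps+y|b'(y)|}.
\end{equation}
Both tend to zero. Indeed, for $y\le y'<y_1/e^2$ the ratios are at most $\eps+v_j(ey')$. For $y\ge y'$ they are $O_{y'}(\eps+L^{-1})$. Take the limit along the path and then let $y'\to0$.

At any critical point in $(\gamma_1,Y_0\Lambda]$, \eqref{e1} and $\Tr\le1$ give $P\ge1/2$. The error in \eqref{e2} is $O(\delta_1)(\eps+y^2b'')$, so $H''<0$ there. Two maximizers would have a local minimum between them, so the maximizer is unique.

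To locate it, we compare the error with the logarithmic slope, as in Lemma~A.1 of Ref.~\cite{hayashi2}. Let $\phi=\log(P\Tr)$. On $I$,
\[
-y\phi'=\eps+y^2b''/\Tr\ge\eps+y^2b''>0 .
\]
For $|\log(y/y_*)|\le1$ this slope is at least $\eta_1(ey)/\delta_1\ge\eta_1(y_*)/\delta_1$. On the other hand, \eqref{e1} gives $|\phi(y_*)|\lesssim\eta_1(y_*)$. Thus $\phi$ has a zero within logarithmic distance $O(\delta_1)$ of $y_*$. It is the only zero in $I$, so it equals $\lambda$.

Since $\Lambda\lambda\ge\gamma_1/e$ and $P(\lambda)=1/\Tr(\lambda)$, \eqref{e0} gives
\[
H(\Lambda\lambda)-1=\frac{s}{(1+\eps)\Lambda\lambda}
\left[\eps+\frac{\lambda|b'(\lambda)|}{\Tr(\lambda)}+O(\eta_0(\lambda))\right].
\]
Between $\lambda$ and $y_*$ we have $|\phi|\le|\phi(y_*)|$. There \eqref{e1} gives $|\gamma^2H'|\lesssim\eta_1(e\lambda)\le2\eta_0(e\lambda)$. Consequently
\[
H(\gamma_*)-H(\Lambda\lambda)=O\bigl(\eta_0(e\lambda)/\Lambda\lambda\bigr).
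\]
By \eqref{delta}, both errors are $O(\delta_0)$ relative to the main term. Also $1/\gamma_*\lesssim\eta_0(e\lambda)\lesssim\delta_0$, so \eqref{gainH} proves \eqref{lawresult}.

For the Lorentzian, $0\le V(u)\le\min(1,u^2)$. This gives $v_1\lesssim y^2$ and $v_0\lesssim y\log(2+1/y)$. On $I$ we have $y^2b''\asymp y^2$ and $y|b'|\asymp y$, and the stated bounds on $\delta_1,\delta_0$ follow.

If $\Phi\sim Ay^p$ and $\lambda\to0$, then \eqref{law} reads $A'\lambda^p=\eps\log(\yr/\lambda)$ with $A'\to A$. Hence $pA'\lambda^p/\eps=\mathcal W_0(pA'\yr^p/\eps)$. Since $0<x\mathcal W_0'(x)/\mathcal W_0(x)<1$ for $x>0$, we may replace $A'$ by $A$, which proves \eqref{lambert}.

\paragraph{4. Recovery criteria and examples.}
We use $z=\log(1+\eps)-\eps\log\yr$. Gain recovery forces $\yr\to0$ by \eqref{gainH}. Rate recovery forces $\yr\le2Y$ eventually, hence $\liminf z\ge0$. Theorem~\ref{main}(2) then gives $\yr\sim\lambda\to0$.

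Suppose now that $\yr\to0$, so that Theorem~\ref{main}(2) applies. Near zero, $\Phi$ is positive and increasing. Thus $\lambda<\yr$ and $\Phi(\lambda)=1-(\lambda/\yr)^\eps$, which shows that
\begin{equation}\label{ratelambda}
\lambda/\yr\to1\iff\Phi(\lambda)=o(\eps).
\end{equation}
If this holds, then for each $\theta<1$ we eventually have $\Phi(\theta\yr)\le\Phi(\lambda)=o(\eps)$. Conversely, $\Phi(\theta\yr)=o(\eps)$ implies $\Tr(\theta\yr)>\theta^\eps$ eventually, and hence $\lambda>\theta\yr$. This proves the rate criterion.

Since $y|b'|=\Psi-\Phi\ge0$ near zero, \eqref{lawresult} gives
\[
\frac\DD\Dr\sim\frac\yr\lambda\left[1+\frac{\Psi(\lambda)-\Phi(\lambda)}{\eps\Tr(\lambda)}\right].
\]
Both factors are at least one. By \eqref{ratelambda}, the product tends to one exactly when $\Psi(\lambda)=o(\eps)$, and in that case $\lambda\sim\yr$. Near zero $\Psi$ is increasing and concave, so $\Psi(\lambda)\le\Psi(\yr)\le(\yr/\lambda)\Psi(\lambda)$. This proves the gain criterion.

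For every filter,
\begin{equation}\label{Phi}
\Phi(y)=\frac4\pi\int_0^\infty\frac{y^3V(u)}{(y^2+u^2)^2}\,du .
\end{equation}
If $V\ge0$, then $\Phi/y^3$ is positive and decreasing. Hence $\Phi(\yr)\le\theta^{-3}\Phi(\theta\yr)$, which gives the simplified rate condition. Splitting the integrals at $u=y$ gives
\[
\Phi\asymp\frac1y\int_0^yV\,du+y^3\int_y^\infty\frac{V}{u^4}\,du,\qquad
\Psi\asymp\frac1y\int_0^yV\,du+y\int_y^\infty\frac{V}{u^2}\,du .
\]
These estimates prove \eqref{powers} and the first six rows of Table~\ref{tab}.

For \eqref{Wn}, put $\varrho=y/(1+y)$. Since $|\varrho|\le1$ for $\Real y\ge0$, we have $0\le W_n\le2$. The Poisson formula gives
\[
\Psi=\frac1{n-1}\sum_{j=1}^{n-1}\varrho^j,\qquad f=\frac{1-\varrho^{n-1}}{n-1},\qquad \Phi=-y^2f'=\varrho^n .
\]
Thus $b''=\Phi'/y>0$, $\Phi\sim y^n$ and $\Psi\sim y/(n-1)$, which gives the last row.

\paragraph{5. Competition between two branches.}
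Let $x=\gamma/\gr$ and $\mathcal R(\gamma)=(1+\eps)\gr[H(\gamma)-1]/(s\eps)$. Then $\DD/\Dr\sim\mathcal R(\gamma_*)$. For $\gamma\ge\gamma_1$, substituting $b=1-yf$ into \eqref{e0} gives
\begin{equation}\label{R}
\mathcal R=\frac{1+\eps-x^{-\eps}}{\eps x}+\frac\yr\eps P(y)f(y)
+O\!\left(\frac{\eta_0(y)}{\eps x}\right).
\end{equation}
Note that $\eta_0(y)=o(\eps)$ whenever $y\to0$. Taking $x=1$ gives $\mathcal R(\gr)\to1+cX$. If $X>0$, then $z\to0$, and \eqref{profile} gives $\mathcal R(\Lambda y)\to Xf(y)$ for each fixed $y$. For every $X\ge0$ we conclude that
\begin{equation}\label{lower}
\liminf\mathcal R(\gamma_*)\ge\max\{1+cX,mX\}.
\end{equation}

Pass to a subsequence on which $y_*$ converges. There are two cases.

(A) Suppose $y_*\to0$. Then $P(y_*)\to1$. The inequality $x^{-\eps}\ge1-\eps\log x$ and \eqref{R} give
\[
\mathcal R(\gamma_*)\le\frac{1+o(1)+\log x_*}{x_*}+cX+o(1).
\]
For $a\in\mathbb R$, we have $(1+a+\log x)/x=e^ag(e^ax)$ with $g(x)=(1+\log x)/x$. The function $g$ increases up to $g(1)=1$ and then decreases. Together with \eqref{lower}, this forces $\mathcal R(\gamma_*)\to1+cX$ and $x_*\to1$.

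(B) Suppose $y_*\to y_\infty>0$. Since $\yr<1$, we have $z>0$, so $z_0=0$ in Proposition~\ref{transfer}(3). Hence $y_\infty$ maximizes $f$ and $\mathcal R(\gamma_*)\to mX$.

Combining the two cases with \eqref{lower} proves \eqref{maxlaw}. It also decides which case occurs when $1+cX\ne mX$.

Now let $W$ be resonant. The maximizers of $f$ form a compact subset of $(0,\infty)$; choose $y_2>0$ below all of them. Fix $0<X_-<X_c<X_+$. For fixed small $\eps$, vary $\Lambda$ so that $\yr/\eps$ ranges over $[X_-,X_+]$. Substituting $\omega=\Lambda u$ in \eqref{H} shows that $H$ is jointly continuous in $(\gamma,\Lambda)$ for $\gamma>0$, and its maximizers stay in a compact set.

The values of $\yr/\eps$ admitting a maximizer with $y_*\le y_2$ therefore form a closed set, which contains $X_-$. Those admitting one with $y_*\ge y_2$ form a closed set containing $X_+$. The two sets cover the interval, so they meet. At a common point, as $\eps\to0$, one maximizer falls under case~(A) and the other under case~(B). Their values agree, so every limit point $X$ of $\yr/\eps$ satisfies $1+cX=mX$. This completes the proof of Theorem~\ref{jump}.

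For \eqref{osc}, the Poisson formula gives $b=[1+y/(2\zeta)]/(1+2\zeta y+y^2)$, hence the stated $f$. Here $f'(0)=2-4\zeta^2$, and $f'=0$ is equivalent to $(y+c)^2=1/(4\zeta^2)$. At its positive root, $f=1/(2\zeta+2y)$. This gives the stated maximizer and the values of $m$ and $X_c$.

\paragraph{6. The variance bound.}
Assume $C(0)<\infty$, since otherwise there is nothing to prove. Then $G\ge1-Q\ge1-C(0)t^2/2$, so
\[
H(\gamma)\ge(1+s/\gamma)\,[1-C(0)/\gamma^2].
\]
Put $w=\min\{1/4,\,s^2/[4C(0)]\}$ and take $\gamma=s/(2w)$. This gives
\[
\sup H\ge(1+2w)(1-w)=1+w(1-2w).
\]
Gain recovery means $\sup H-1\sim s\eps/\gr\to0$. Hence $w\to0$ and $s^2/[4C(0)]\le(1+o(1))s\eps/\gr$, which is \eqref{barrier}.

For sharpness, take $k>2$ and
\[
W(u)=\frac1{1+u^2}+\frac{2k^3u^2}{(k^2+u^2)^2}.
\]
The Poisson formula gives
\[
b(y)=\frac1{1+y}+\frac{k^2y}{(y+k)^2},\qquad f(y)=\frac1{1+y}-\frac{k^2}{(y+k)^2}.
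\]
Thus $c=0$ and $\frac2\pi\int_0^\infty W\,du=\lim_{y\to\infty}yb(y)=1+k^2$. The function $f$ is positive only for $y>k^2-2k$. There $(y+k)/(y+1)\le k/(k-1)$, and so
\[
f(y)\le\frac{k}{(k-1)(y+k)}-\frac{k^2}{(y+k)^2}\le\frac1{4(k-1)^2}.
\]
Therefore $X_c=1/m\ge4(k-1)^2$. Choose $\Lambda=\gr/(\eps X)$ with $X=4(k-1)^2-1$. By Theorem~\ref{jump}, both rate and gain are recovered.

On this path $z\to0$, so $S_\eps(\Lambda u)\to2s$ for each $u>0$. Dominated convergence gives
\[
C(0)=\frac\Lambda\pi\int_0^\infty S_\eps(\Lambda u)W(u)\,du\sim s\Lambda(1+k^2),\qquad
\frac{\eps C(0)}{s\gr}\to\frac{k^2+1}{4(k-1)^2-1}.
\]
The last expression tends to $1/4$ as $k\to\infty$. This proves Theorem~\ref{limits}(1).

\paragraph{7. Limits on rate recovery.}
If the rate is recovered, then $P(y_*)=1+o(\eps)$, and \eqref{e1} gives $\Phi(y_*)=o(\eps)+O(\eta_1(y_*))$. For $W\le1$, \eqref{Phi} gives $\Phi\gtrsim y^3$ on $(0,Y]$. Hence $y_*\to0$, so $\eta_1(y_*)=o(\eps)$ and $\yr^3\sim y_*^3=o(\eps)$. This proves part~2.

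For part~3 we use the two-constants theorem \cite[Sec.~4.3]{ransford}. Suppose that $h$ is holomorphic with $|h|\le1$ on a domain with nonpolar boundary, and that $\limsup|h|\le M<1$ at the points of a boundary set $E$. Then $|h(p)|\le M^{\varpi}$, where $\varpi$ is the harmonic measure of $E$ seen from $p$.

Formula~\eqref{Phi} extends $\Phi$ holomorphically to $\Real y>0$. Since $\int_0^\infty|y^2+u^2|^{-2}du=\pi/(4|y|^2\Real y)$, we have $|\Phi(y)|\le\|V\|_\infty|y|/\Real y$. Therefore
\[
h(p)=\frac{\Phi(1/(1+p))}{\|V\|_\infty(1+p)}
\]
satisfies $|h|\le1$ for $\Real p>0$. Fix $p_1>0$ with $h(p_1)\ne0$, and let $y=1/(1+p_0)$ with $p_0>p_1$ large. For a regular filter, $\Phi$ is positive and increasing near zero, and $\|V\|_\infty\ge1$. Thus $|h|\le\Phi(y)<1$ on the ray $[p_0,\infty)$.

In the right half-plane slit along this ray, the harmonic measure of the ray is $(2/\pi)\Real\arcsin(p/p_0)$. At $p_1$ it is at least $2p_1/(\pi p_0)$. The two-constants theorem gives
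\[
\log|h(p_1)|\le\frac{2p_1}{\pi p_0}\log\Phi(y).
\]
Hence $\Phi(y)\ge e^{-A/y}$ for small $y$, with a constant $A$ depending only on $W$. By Corollary~\ref{recovery}, rate recovery implies $\yr\to0$ and eventually $\Phi(\yr/2)\le\eps$. It follows that $\yr\le2A/\log(1/\eps)$.

Finally, $\tilde b(y)=1-\int_0^1e^{-w/y}dw$ is bounded for $\Real y>0$ and has $\Real\tilde b(iu)=W_\infty(u)$. So $f=1-e^{-1/y}$ and $\Phi=e^{-1/y}$, and $W_\infty$ is convex. The condition that $e^{-1/(\theta\yr)}=o(\eps)$ for every $\theta\in(0,1)$ is equivalent to $\limsup\yr\log(1/\eps)\le1$. \hfill$\square$

\begin{thebibliography}{10}
\bibitem{acebron} J.~A. Acebr\'on, L.~L. Bonilla, C.~J. P\'erez Vicente, F. Ritort and R. Spigler, The Kuramoto model: a simple paradigm for synchronization phenomena, Rev. Mod. Phys. \textbf{77}, 137 (2005).
\bibitem{tonjes} R. T\"onjes, Synchronization transition in the Kuramoto model with colored noise, Phys. Rev. E \textbf{81}, 055201(R) (2010).
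\bibitem{hayashi1} R. Hayashi, Memory-induced optimal switching in a dynamic Ising--Kuramoto model, arXiv:2609.35838 (2026).
\bibitem{hayashi2} R. Hayashi, Ultraviolet regularization of singular switching optima in an Ising--Kuramoto model, arXiv:2611.36818 (2026).
\bibitem{molina} D. Molina-Garcia, T. Sandev, H. Safdari, G. Pagnini, A. Chechkin and R. Metzler, Crossover from anomalous to normal diffusion: truncated power-law noise correlations and applications to dynamics in lipid bilayers, New J. Phys. \textbf{20}, 103027 (2018).
\bibitem{symanzik} K. Symanzik, Continuum limit and improved action in lattice theories (I), Nucl. Phys. B \textbf{226}, 187 (1983).
\bibitem{padilla} A. Padilla and R.~G.~C. Smith, Smoothed asymptotics: from number theory to QFT, arXiv:2401.10981 (2024).
\bibitem{bernland} A. Bernland, A. Luger and M. Gustafsson, Sum rules and constraints on passive systems, J. Phys. A \textbf{44}, 145205 (2011).
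\bibitem{harmonic} L. Schimansky-Geier and Ch. Z\"ulicke, Harmonic noise: effect on bistable systems, Z. Phys. B \textbf{79}, 451 (1990).
\bibitem{ransford} T. Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, 1995).
\end{thebibliography}
\end{document}
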